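\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\T{{\mathbb T}}
\newcommand\Err{{\mathcal E}}
\newcommand\Jac{{\mathcal J}}
\newcommand\Foc{{\mathcal Z}}
\newcommand\Loc{{\mathrm{loc}}}

\begin{document}

\title[Global solutions at and below the Fujita exponent]{Global solutions at and below the Fujita exponent for a Schr\"odinger equation with nonlinear source term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 35Q55; Secondary 35B33, 35B44, 35B34}

\keywords{Nonlinear Schr\"odinger equation, Fujita exponent, global existence, resonant interaction}

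\begin{abstract}
We study the equation
\[
\partial_t u = i\Delta u+\lambda |u|^\alpha u \quad\text{on }\R^N,\ N\ge 2,
\]
with $\Re\lambda>0$, in the Fujita range $0<\alpha\le 2/N$. We prove that it has nonzero global solutions, and that their initial values are dense in $L^2+L^q$ when $q$ is larger than an explicit exponent. At the Fujita exponent, and slightly below it, nonzero global solutions exist in $L^2+L^q$ for any given $q>2$. Thus no Fujita theorem holds in these spaces. The case $q=2$ remains open.
The solution is cancelled, before it can blow up, by the resonant interaction of fast and strongly dispersing waves that come from far away. These waves are cancelled in turn, and so on. A backward stability estimate and compactness yield an exact solution.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is global existence for the Schr\"odinger equation
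\begin{equation}\label{NLS}
\partial_t u=i\Delta u+\lambda|u|^\alpha u
\end{equation}
on $\R^N$, where
\begin{equation}\label{range}
N\ge 2,\qquad 0<\alpha\le \frac2N,
\end{equation}
and $\Re\lambda>0$. After multiplying $u$ by a constant, we may suppose that
\begin{equation}\label{lam}
\lambda=1+i\mu,\qquad \mu\in\R .
\end{equation}
The Cauchy problem is locally well posed in $L^2(\R^N)$ and in $H^1(\R^N)$, see~\cite{Tsutsumi,Caz}. The nonlinearity is a source, since $\frac d{dt}\|u\|_{L^2}^2=2\|u\|_{L^{\alpha+2}}^{\alpha+2}$.

For $\alpha\le 2/N$, linear dispersion is too weak to make $|u|^\alpha$ integrable in time. This is also the range in which the heat equation with the same source has no positive global solution, a fact which goes back to Fujita~\cite{Fujita}. Cazenave, Correia, Dickstein and Weissler~\cite{CCDW} obtained a partial analogue for~\eqref{NLS}: if $\alpha<2/N$, then every nonzero $H^1$ solution becomes unbounded in $H^1$, either in finite or in infinite time. Solutions that blow up in finite time were then constructed in~\cite{CMZ,KM} under restrictions on $\alpha$ and $\lambda$. Cazenave, Han and Martel~\cite{CHM} removed these restrictions and prescribed the blow-up set. The question that remains is whether a true Fujita theorem holds, that is, whether \emph{all} nonzero solutions blow up in finite time. To our knowledge, no nonzero global solution was known under assumption~\eqref{range}.

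We show that such a theorem is false if the mass is allowed to be infinite. At the Fujita exponent, an arbitrarily small power-like divergence of the mass is enough. By a \emph{global solution in $L^2+L^q$}, we mean a function $u\in C([0,\infty),L^2(\R^N)+L^q(\R^N))$ which satisfies~\eqref{NLS} in the sense of distributions. (The nonlinearity is locally integrable because $\alpha\le1$.) Our first result covers the whole range~\eqref{range}. It shows that a global solution can start near any initial value, and then pass near any sequence of states.

\begin{thm}\label{thm1}
Assume~\eqref{range} and~\eqref{lam}, and let
\begin{equation}\label{qrange}
\frac{2N(1+\alpha)}{N(1+\alpha)-2}<q<\infty .
\end{equation}
Let $0=t_0<t_1<\cdots$ tend to infinity, and let $\varphi_j\in L^2(\R^N)$ and $\eta_j>0$ for $j\ge0$. There exists a global solution $u$ of~\eqref{NLS} in $L^2+L^q$ such that
\[
\|u(t_j)-\varphi_j\|_{L^2+L^q}\le\eta_j\quad\text{for all }j\ge0 .
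\]
\end{thm}

Near the Fujita exponent, $q$ can be taken as close to $2$ as we wish.

\begin{thm}\label{thm2}
Let $N\ge2$ and $2<q<\infty$, and assume~\eqref{lam}. There exists $\alpha_q<2/N$ with the following property. If $\alpha_q\le\alpha\le2/N$, $\varphi\in L^2(\R^N)$ and $\eta>0$, then there exists a global solution $u$ of~\eqref{NLS} in $L^2+L^q$ such that
\[
\|u(0)-\varphi\|_{L^2+L^\infty}\le\eta .
\]
In particular, \eqref{NLS} has nonzero global solutions in $L^2+L^q$.
\end{thm}

\begin{rem}\label{rem1}
The following comments complete these statements.
\begin{enumerate}[{\rm (i)}]
\item\label{rem1:1} The solutions of Theorem~\ref{thm2} satisfy $\int_{|x|<R}|u(t)|^2\le C(t)R^{N(1-2/q)}$ for $R\ge1$, and this exponent is arbitrarily small. If $(N-2)q<2N$, then $u(t)\in L^q(\R^N)$ for almost all $t$. By time translation, there are nonzero global solutions with initial values in $L^q(\R^N)$.

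\item\label{rem1:2} In both theorems, $u$ is the limit in $L^2_\Loc$ of $H^1$ solutions whose lifespans tend to infinity, and whose initial values satisfy the stated bound. Therefore any blowup, for instance that of~\cite{CHM}, can be postponed for as long as we wish within the class of $H^1$ solutions, by adding to the initial value a function which is small in $L^2$ and a function which is small in $L^\infty$. In particular, no condition of the form $|\int u(0)\chi|\ge C$, with $\chi\in C_c^\infty(\R^N)$, forces an $H^1$ solution to blow up before a given time.

\item We do not settle the case $q=2$. Whether there is a nonzero global solution of finite mass remains open, and so does the case $N=1$. See Remark~\ref{remend}.
\end{enumerate}
\end{rem}

The idea of the proof is to cancel the solution before it blows up. Finitely many fast waves, which we call pumps, cross each other in the region occupied by the solution. There they generate, by resonance, a slow wave opposite to it. If the pumps have amplitude $b$ and speed about $k$, then the crossing lasts about $1/k$, so that we need $b^{1+\alpha}\approx k$. If each pump also carries a spread of velocities of order $k$, then one unit of time before or after the crossing its amplitude is only $bk^{-N/2}$. This is small because $N(1+\alpha)>2$. Hence the pumps are small initially, and they survive until a second generation of pumps cancels them, and so on. The spreading is produced by quadratic phases, or chirps, which tend to destroy the resonance. We therefore choose the chirps so that the resonance holds to a high order in time (Lemma~\ref{lemarith}).

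The scheme that turns the ansatz into a solution (solve backward in time, estimate the error, pass to the limit) is that of~\cite{CMZ,CHM}. The generation of a slow mode by resonant fast modes is a known mechanism, see Carles, Dumas and Sparber~\cite{CDS}. It is used for approximate controllability in~\cite{Sarychev}, and the repeated removal of an error by faster waves appears in Christ's construction~\cite{Christ} of nonunique weak solutions. We handle the low regularity of $|u|^\alpha u$ with nonvanishing profiles, following Cazenave and Naumkin~\cite{CN}.

Here is the plan of the paper. Section~\ref{sNot} collects notation and elementary estimates. In Section~\ref{sAns} we build one generation of pumps. In Section~\ref{sApp} we superpose infinitely many generations and obtain an exact solution. The two theorems are proved in Section~\ref{sProof}.

\section{Notation and preliminary estimates}\label{sNot}

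We assume~\eqref{range} and~\eqref{lam} from now on. We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, $\langle y\rangle=(1+|y|^2)^{1/2}$ and $e_1=(1,0,\dots,0)$. The space $\Sigma$ is defined by the norm $\|\psi\|_\Sigma=\|\psi\|_{H^1}+\||x|\psi\|_2$.

\subsection{The nonlinearity}
Let $f(z)=|z|^\alpha z$. As a map of $\R^2$, $f$ is $C^1$ and its derivative is $\alpha$-H\"older. For $z,z'\in\C$,
\begin{gather}
|f(z+z')-f(z)|\le C(|z|^\alpha+|z'|^\alpha)|z'|,\label{f1}\\
|f(z+z')-f(z)-f(z')|\le C|z|^\alpha|z'|.\label{f2}
\end{gather}
Indeed, the left-hand side of~\eqref{f2} is at most $C\max\{|z|,|z'|\}^\alpha\min\{|z|,|z'|\}$, and $\alpha\le1$. Since $\Re(\lambda f(z')\overline{z'})\ge0$, it follows from~\eqref{f2} that
\begin{equation}\label{f3}
\Re\bigl[\lambda(f(z+z')-f(z))\overline{z'}\bigr]\ge-C|z|^\alpha|z'|^2 .
\end{equation}

\subsection{The pseudo-conformal transformation and backward stability}
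As in~\cite{CW}, we set
\begin{equation}\label{pc}
u(t,x)=(1+t)^{-\frac N2}e^{i\frac{|x|^2}{4(1+t)}}\,v\Bigl(\frac t{1+t},\frac x{1+t}\Bigr).
\end{equation}
Then $u$ solves~\eqref{NLS} on $[0,\infty)$ if and only if $v$ solves
\begin{equation}\label{NLSv}
\partial_sv=i\Delta v+\lambda g(s)f(v),\qquad g(s)=(1-s)^{-\gamma},\quad\gamma=2-\frac{N\alpha}2\in[1,2),
\end{equation}
on $[0,1)$. The map $v(s)\mapsto u(t)$ is unitary on $L^2$, preserves $\Sigma$, and does not increase the $L^q$ norms, $q\ge 2$.

Let $0<s'<1$. A right-continuous function $U:[0,s']\to L^2$ is called \emph{admissible} if $\|U\|_\infty^\alpha\in L^1(0,s')$ and if $e^{-is\Delta}U(s)$ is piecewise $W^{1,1}$ with values in $L^2$, with finitely many jumps, all in $(0,s')$. We write $[U](s)=U(s^+)-U(s^-)$, and between the jumps we set
\[
\Err(U)=\partial_sU-i\Delta U-\lambda gf(U)\in L^1((0,s'),L^2).
\]

\begin{lem}\label{lemstab}
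If $U$ is admissible on $[0,s']$, then the $L^2$ solution $v$ of~\eqref{NLSv} such that $v(s')=U(s')$ exists on $[0,s']$, and
\[
\|v(s)-U(s)\|_2\le\exp\Bigl(C\int_s^{s'}g\|U\|_\infty^\alpha\Bigr)\Bigl(\int_s^{s'}\|\Err(U)\|_2+\sum_{s<\sigma<s'}\|[U](\sigma)\|_2\Bigr).
\]
If $U(s')\in\Sigma$, then $v\in C([0,s'],\Sigma)$.
\end{lem}

\begin{proof}
The equation is $L^2$-subcritical and $\|v(s)\|_2$ is nondecreasing. Thus $v$ exists on $[0,s']$, and $\Sigma$ regularity is propagated, see~\cite{Tsutsumi,Caz}. The pair $(r,2+2\alpha)$ with
\begin{equation}\label{pair}
r=\frac{4(1+\alpha)}{N\alpha}\ge2(1+\alpha)
\end{equation}
is a Strichartz pair, so that $f(v)\in L^1((0,s'),L^2)$. Between the jumps, $\varepsilon=v-U$ satisfies
\begin{equation}\label{eqeps}
\partial_s\varepsilon=i\Delta\varepsilon+\lambda g(f(U+\varepsilon)-f(U))-\Err(U).
\end{equation}
By~\eqref{f3}, $\frac12\frac d{ds}\|\varepsilon\|_2^2\ge-Cg\|U\|_\infty^\alpha\|\varepsilon\|_2^2-\|\Err(U)\|_2\|\varepsilon\|_2$. We apply Gronwall's lemma backward from $s'$.
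\end{proof}

\subsection{Chirped waves}
Fix $D>0$. For $\kappa\in\R^N$ and $\sigma\in\R$, let
\[
\phi_\kappa(x)=\frac14\Bigl(\kappa_1(x_1+D)^2+\sum_{l=2}^N\kappa_lx_l^2\Bigr),\qquad w_l=1+\kappa_l\sigma .
\]
If no $w_l$ vanishes, we set
\[
\Jac_\kappa(\sigma)=\prod_{l=1}^N|w_l|^{-\frac12},\qquad P_\kappa(\sigma)=\exp\Bigl(i\sum_{l=1}^N\frac\sigma{w_l}\partial_l^2\Bigr).
\]
The classical lens formula, which can be checked on plane waves, reads
\begin{equation}\label{lens}
e^{i\sigma\Delta}(e^{i\phi_\kappa}B)(x)=\varsigma\,\Jac_\kappa(\sigma)\,e^{i\phi_{\kappa/w}(x)}\,(P_\kappa(\sigma)B)(y).
\end{equation}
Here $\kappa/w=(\kappa_l/w_l)_l$,
\[
y_1=\frac{x_1-\kappa_1D\sigma}{w_1},\qquad y_l=\frac{x_l}{w_l}\quad(l\ge2),
\]
and $\varsigma$ is a number of modulus one, equal to $1$ if all the $w_l$ are positive. In particular,
\begin{equation}\label{lensinf}
\|e^{i\sigma\Delta}(e^{i\phi_\kappa}B)\|_\infty\le C\Jac_\kappa(\sigma)\|B\|_{H^N}.
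\end{equation}

Given $m>N+2$ and $R\ge1$, we use the weight and the norms
\[
\rho(y)=\langle y/R\rangle^{-m},\qquad\|B\|_{(r)}=\max_{|\beta|\le r}\|\rho^{-1}\partial^\beta B\|_\infty .
\]
There exists $r_0=r_0(N,m)$ such that, if $P=\exp(i\sum\tau_l\partial_l^2)$ with $\max|\tau_l|\le\tau\le1$, then
\begin{equation}\label{Pest}
\|PB-B\|_{(r)}\le C\tau\|B\|_{(r+r_0)} .
\end{equation}
Indeed, for $r_0$ large and even, the kernel of $(P-1)(1-\Delta)^{-r_0/2}$ is bounded by $C\tau\langle y\rangle^{-m-N-1}$, and $\rho(y-y')\le C\rho(y)\langle y'\rangle^m$.

Next, suppose that $|tB+(1-t)B'|\ge c\rho$ for $0\le t\le1$, where $c>0$, and that $\|B\|_{(r)},\|B'\|_{(r)}\le H$ with $H\ge1$. Since $|d^jf(z)|\le C_j|z|^{1+\alpha-j}$ for $z\neq0$ and $\rho\le1$, the chain rule gives
\begin{equation}\label{fest}
\|f(B)\|_{(r)}\le CH^{r+2},\qquad\|f(B)-f(B')\|_{(r)}\le CH^{r+2}\|B-B'\|_{(r)} .
\end{equation}
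The constants in~\eqref{Pest} and~\eqref{fest} do not depend on $R$.

\subsection{Almost resonant chirps}
Let $d\ge11$ be a prime number and $J=2d-1$. Let $\nu\in\Z^J$ be given by $\nu_j=1$ for $j\le d$ and $\nu_j=-1$ for $j>d$, so that $\sum\nu_j=1$. The next lemma is a variant of the classical trigonometric solution of the Prouhet--Tarry--Escott equations.

\begin{lem}\label{lemarith}
There exists $c\in\R^J$ such that
\begin{gather}
\sum_j\nu_jc_j^r=0\quad\text{for }1\le r\le d-1,\label{mom}\\
|p\cdot c|\ge(C|p|)^{-C}\quad\text{if }p\in\Z^J,\ \textstyle\sum_jp_j=1\text{ and }p\neq\nu.\label{dio}
\end{gather}
In particular, the $c_j$ are nonzero and distinct.
\end{lem}

\begin{proof}
Let $\xi=e^{2\pi i/d}$, $z=e^{2\pi i/5}$, $z'=e^{2\pi i/7}$, and
\[
c_j=\Re(z\xi^j-z')\quad(1\le j\le d),\qquad c_{d+j}=\Re(z'\xi^j-z')\quad(1\le j\le d-1).
\]
If $Q$ is a polynomial of degree less than $d$, then $\sum_{j=1}^dQ(\Re(e^{it}\xi^j))$ does not depend on $t\in\R$. The choice $Q(X)=(X-\Re z')^r$ yields~\eqref{mom}.

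If $\sum p_j=1$, then $p\cdot c=\Re(zS+z'S')$ with
\[
S=\sum_{j=1}^dp_j\xi^j,\qquad S'=\sum_{j=1}^{d-1}p_{d+j}\xi^j-1 .
\]
The field $\Q(\xi,z,z')$ has degree $4\cdot6$ over $\Q(\xi)$, so that $z,\overline z,z',\overline{z'}$ are linearly independent over $\Q(\xi)$. Hence $p\cdot c=0$ implies $S=S'=0$. As $d$ is prime, this means that $p_1=\dots=p_d$ and $p_{d+1}=\dots=p_J=-1$, that is, $p=\nu$. For $p\ne\nu$, the number $2p\cdot c$ is therefore a nonzero algebraic integer, all of whose conjugates are bounded by $C|p|$. Its norm has modulus at least $1$, which proves~\eqref{dio}. Finally, $c_j$ and $c_j-c_l$ are both of the form $p\cdot c$ with $\sum p_j=1$ and $p\neq\nu$.
\end{proof}

\section{The cancelling ansatz}\label{sAns}

In this section we construct an approximate solution $Y$ with a prescribed jump $\psi$ at a time $s_*$. If $U$ is a solution on $[0,s_*]$ with $U(s_*)=\psi$, then $1_{\{s<s_*\}}U+Y$ has almost no jump, and only $Y$ is left after the time $s_*$. The parameter $\Gamma$ below measures both the size of $\psi$ and the required accuracy. The parameter $\Omega$ is the factor by which the pumps spread.

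\begin{prop}\label{propkick}
Let $0<\theta\le\alpha^2/8$ and $A\ge1$. There exists $C_0\ge1$ with the following property. Let $0<s_*<s'<1$, $T=(1-s_*)^{-1}$, $\psi\in\Sigma$, $\Gamma\ge2$ and $\Omega$ satisfy
\begin{equation}\label{hyp}
\|\psi\|_\Sigma\le\Gamma,\quad\int_0^{s'}g\le\Gamma,\quad T(s'-s_*)\ge\frac1\Gamma,\quad\Omega\ge\Gamma^{C_0},\quad\Omega^A\ge T .
\end{equation}
Then there is an admissible function $Y$ on $[0,s']$, continuous except at $s_*$, such that
\begin{gather}
\|[Y](s_*)-\psi\|_2+\int_0^{s'}\|\Err(Y)\|_2\le\Gamma^{-1},\label{K1}\\
\int_0^{s'}g\|Y\|_\infty^\alpha\le\Gamma^{-2},\label{K2}\\
\sup_s\|Y(s)\|_2\le\Omega,\qquad\|Y(s')\|_\Sigma\le\Omega^3T.\label{K3}
\end{gather}
Moreover, if $T|s-s_*|\ge1/\Gamma$ and $2\le q\le\infty$, then
\begin{equation}\label{K4}
\|Y(s)\|_q\le\Omega^{\frac{1+2\theta}{1+\alpha}}\bigl(\Omega T|s-s_*|\bigr)^{-N(\frac12-\frac1q)},\qquad\|Y(s)\|_\infty\le\Gamma^{-1}.
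\end{equation}
For $\theta=1/(8N^2)$, the same $C_0$ can be used for all $\alpha\in[1/N,2/N]$.
\end{prop}

We fix a prime $d\ge11$ and a number $m$ such that
\begin{equation}\label{dm}
(d-5)\theta\ge1+A,\qquad m\alpha\theta\ge8 .
\end{equation}
In particular $m\alpha\ge16N^2$. We let $J$, $\nu$ and $c$ be as in Lemma~\ref{lemarith}.

Throughout this section, $C$ may depend on $N,\alpha,\mu,\theta,A$ and on the number of derivatives involved. It depends neither on $s_*,s',\psi,\Gamma,\Omega$ nor on $C_0$. We write $X\preceq X'$ if $X\le\Gamma^CX'$, and we call $X$ \emph{moderate} if $X\preceq1$. Since $\Gamma\ge2$, constants are moderate. A quantity which is $\preceq\Omega^{-\delta}$ for a fixed $\delta>0$ is smaller than any given power of $1/\Gamma$ once $C_0$ is large. We use this finitely many times, and this determines $C_0$. All constants are uniform for $\alpha\in[1/N,2/N]$ when $\theta=1/(8N^2)$, which accounts for the last statement of the proposition.

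\subsection{Choice of the profiles}
The slow wave generated by $J$ pumps with amplitudes $z=(z_1,\dots,z_J)\in\C^J$ is governed by the Fourier coefficient
\[
\Phi(z)=\frac1{(2\pi)^J}\int_{\T^J}f\Bigl(\sum_jz_je^{i\vartheta_j}\Bigr)e^{-i\nu\cdot\vartheta}\,d\vartheta .
\]
The following lemma shows that any slow wave can be approximately generated by profiles that do not vanish.

\begin{lem}\label{lemprof}
There exist a constant $\beta>0$, moderate numbers $R\ge1$ and $\Lambda>0$, and smooth functions $a_1,\dots,a_J$ on $\R^N$ such that
\begin{equation}\label{prof1}
|a_j|\ge\frac\beta2\rho,\qquad\|a_j\|_{(r)}\preceq1\quad\text{for every }r,
\end{equation}
and such that $I(x)=\int_\R\Phi\bigl((a_j(x-c_j\tau e_1))_j\bigr)\,d\tau$ satisfies
\begin{equation}\label{prof2}
\|\psi+\lambda\Lambda I\|_2\le\frac1{10\Gamma}.
\end{equation}
\end{lem}

\begin{proof}
The function $\Phi$ is $C^1$ with $\alpha$-H\"older gradient, and
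\begin{equation}\label{equiv}
\Phi\bigl((e^{it_j}z_j)_j\bigr)=e^{i\nu\cdot t}\Phi(z),\qquad t\in\R^J .
\end{equation}
In particular, $\Phi(z)=0$ if one of the $z_j$ is zero. Moreover, $\Phi$ is smooth where $|z_1|>\sum_{j\ge2}|z_j|$. Expanding $f(1+Z)=(1+Z)^{1+\alpha/2}(1+\overline Z)^{\alpha/2}$, we find for small $z_2,\dots,z_J$
\[
\Phi(1,z_2,\dots,z_J)=z_2\cdots z_d\,\overline{z_{d+1}}\cdots\overline{z_J}\,H(|z_2|^2,\dots,|z_J|^2),
\]
where $H$ is analytic and
\[
H(0)=\prod_{l=0}^{d-2}\Bigl(1+\frac\alpha2-l\Bigr)\Bigl(\frac\alpha2-l\Bigr)\neq0 .
\]
Consequently, as $\eta\to0$ in $\C$,
\begin{equation}\label{lin}
\frac1{2\pi}\int_0^{2\pi}\Phi(1,\eta+\beta e^{it},\beta,\dots,\beta)\,dt=\Psi\eta+O(|\eta|^2),
\end{equation}
with $\Psi=\beta^{J-2}(H(0)+O(\beta^2))$. We fix $0<\beta<1/(4J)$ so small that $\Psi\ne0$.

By truncation and mollification, there is $\widetilde\psi\in C_c^\infty(\R^N)$ with $\|\widetilde\psi-\psi\|_2\le1/(20\Gamma)$, with moderate derivatives of all orders, and supported in a ball of moderate radius $R_0$. Let $Sx=((1-c_2/c_1)x_1,x_2,\dots,x_N)$. Given $R\ge R_0$, $\omega\ge1$ and a small $\delta\in\C\setminus\{0\}$, to be chosen later, we set $\zeta=\delta\,\widetilde\psi\circ S^{-1}$ and
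\[
a_1(y)=\rho(y)e^{i\omega\langle y_1\rangle},\qquad a_2(y)=\zeta(y)+\beta\rho(y)e^{i\omega^2y_1},\qquad a_j=\beta\rho\quad(j\ge3).
\]
We require that $|\zeta|+|\nabla\zeta|\le\beta\rho/2$. The oscillation of $a_1$ will localize the integral $I$ in $\tau$, and that of $a_2$ will remove the contribution of $\beta\rho$.

Write $\rho_j=\rho(x-c_j\tau e_1)$ and
\[
h(\tau,x,t)=\Phi\bigl(\rho_1,\ \zeta(x-c_2\tau e_1)+\beta\rho_2e^{it},\ \beta\rho_3,\dots,\beta\rho_J\bigr),
\]
and let $h^\sharp(\tau,x)$ be the mean of $h$ over $t\in[0,2\pi]$. By~\eqref{equiv},
\[
I(x)=\int_\R e^{i\omega\langle x_1-c_1\tau\rangle}h\bigl(\tau,x,\omega^2(x_1-c_2\tau)\bigr)\,d\tau .
\]
On the set $\{z_j=0\}$, both $\Phi$ and its derivatives in the other variables vanish. Since the $c_j$ are distinct, it follows that
\[
|h|+|\partial_\tau h|\le C\min_j\rho_j^\alpha\le C\langle(\tau,x)/R\rangle^{-m\alpha}.
\]
We integrate by parts, using the periodic primitive of $h-h^\sharp$ in $t$. This replaces $h$ by $h^\sharp$ in $I$, with an error at most $CR^{1+N/2}\omega^{-1}$ in $L^2$.

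Next, let $e_\omega=e^{i\omega+i\pi/4}(2\pi/\omega)^{1/2}$. By stationary phase,
\[
\Bigl|\int_0^re^{i\omega\langle r'\rangle}dr'-\frac{e_\omega}2\operatorname{sgn}r\Bigr|\le C\min\Bigl\{\omega^{-\frac12},\frac{1+|r|^{-1}}\omega\Bigr\}\le C\omega^{-\frac34}(1+|r|^{-\frac12}).
\]
A second integration by parts therefore gives
\[
\bigl\|I-|c_1|^{-1}e_\omega h^\sharp(x_1/c_1,x)\bigr\|_{L^2_x}\le CR^{1+\frac N2}\omega^{-\frac34}.
\]
At $\tau=x_1/c_1$ we have $\zeta(x-c_2\tau e_1)=\delta\widetilde\psi(x)$. By~\eqref{equiv}, $h^\sharp$ vanishes where this number does. On the support of $\widetilde\psi$ we have $\rho_j=1+O(R_0/R)$, so that by~\eqref{lin}
\[
|h^\sharp(x_1/c_1,x)-\Psi\delta\widetilde\psi(x)|\le C|\delta\widetilde\psi(x)|\bigl(|\delta|\,\|\widetilde\psi\|_\infty+R_0/R\bigr).
\]
We define $\Lambda>0$ and the argument of $\delta$ by $\lambda\Lambda|c_1|^{-1}e_\omega\Psi\delta=-1$. Then
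\[
\|\widetilde\psi+\lambda\Lambda I\|_2\le C\|\widetilde\psi\|_2\bigl(|\delta|\,\|\widetilde\psi\|_\infty+R_0/R\bigr)+C|\delta|^{-1}R^{1+\frac N2}\omega^{-\frac14}.
\]
Taking for $R$, $|\delta|^{-1}$ and $\omega$, in this order, sufficiently large powers of $\Gamma$, we obtain~\eqref{prof1} and~\eqref{prof2}.
\end{proof}

\subsection{The pumps}
We set
\[
k=\Omega T,\qquad D=\Omega^\theta,\qquad\sigma_0=k^{-1}D^{-\frac34},\qquad\sigma=s-s_*-\sigma_0,\qquad\tau=kD\sigma,
\]
and we regard functions of $s\in[0,s']$ as functions of $\sigma$. The pumps will cross in the \emph{window} $|\sigma|\le\sigma_0$, that is, $|\tau|\le D^{1/4}$. The window begins at $s=s_*$ and ends before $s'$.

Let $g_*=g(s_*)=T^\gamma$. It follows from $\int_0^{s_*}g\le\Gamma$ that $T\le g_*\le C\Gamma T$. We define the amplitude $b>0$ by
\begin{equation}\label{defb}
g_*b^{1+\alpha}=\Lambda kD,\qquad\text{so that}\qquad b\preceq\Omega^{\frac{1+\theta}{1+\alpha}}\le\Omega .
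\end{equation}
We have $g\le Cg_*$ for $|\sigma|\le1/(4T)$, and $k|\sigma|\ge\Omega/4$ otherwise. Hence
\begin{equation}\label{intg}
\int_0^{s'}g\min\{1,(k|\sigma|)^{-\alpha}\}\,ds\preceq\Omega^{-\alpha}\log\Omega .
\end{equation}

The $j$-th pump has the chirp $\kappa^j=c_jk\,(1,2,\dots,N)$. We denote by $w_{j,l}$, $\Jac_j$, $P_j$, $y^j$ and $\phi_j(\sigma,x)$ the corresponding quantities $w_l$, $\Jac_\kappa$, $P_\kappa$, $y$ and $\phi_{\kappa/w}$ in~\eqref{lens}. For a given $j$, the $N$ factors $w_{j,l}=1+lc_jk\sigma$ vanish at different values of $k\sigma$. Thus, for some constant $C_1$,
\begin{equation}\label{Jest}
\Jac_j\le C\sum_l|w_{j,l}|^{-\frac12}\ \text{ if }k|\sigma|\le C_1,\qquad\Jac_j\le C(k|\sigma|)^{-\frac N2}\ \text{ if }k|\sigma|\ge C_1 .
\end{equation}
Using~\eqref{defb}, \eqref{intg}, $N\ge2$ and $\theta\le\alpha^2/8$, we obtain the basic estimate
\begin{equation}\label{weak}
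\int_0^{s'}gb^\alpha\Jac_j^\alpha\,ds\preceq\Omega^{-\frac{\alpha(\alpha-\theta)}{1+\alpha}}\log\Omega\preceq D^{-1}.
\end{equation}

Let $\Foc$ be the set of those $\sigma$ for which $\min_{j,l}|w_{j,l}|\le\Omega^{-1/2}$. It does not meet the window. Since $\alpha\le1$ and $D\le\Omega^{1/8}$, it follows from~\eqref{Jest} and~\eqref{defb} that
\begin{equation}\label{focal}
\int_\Foc gb^{1+\alpha}\Jac_j^\alpha\,d\sigma\le Cg_*b^{1+\alpha}k^{-1}\Omega^{-\frac14}\preceq D^{-1}.
\end{equation}
Outside $\Foc$ we have $|\sigma/w_{j,l}|\le C\Omega^{-1/2}$, so that~\eqref{Pest} applies to $P_j^{\pm1}$ with $C\Omega^{-1/2}$ in place of $\tau$.

\begin{lem}\label{lempump}
There exist functions $B_j(\sigma,y)$ such that
\begin{equation}\label{Best}
\sup_\sigma\|B_j(\sigma)-a_j\|_{(r)}\preceq D^{-1}\quad\text{for every }r,
\end{equation}
and such that $W_j=b\,e^{i\sigma\Delta}(e^{i\phi_{\kappa^j}}B_j(\sigma))$ is admissible and continuous, with
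\begin{equation}\label{West}
\|W_j\|_2\preceq b,\qquad\|W_j\|_\infty\preceq b\Jac_j,\qquad\int_0^{s'}\|\Err(W_j)\|_2\preceq D^{-1}.
\end{equation}
\end{lem}

\begin{proof}
We omit the index $j$. Define $B^0=a$ and
\[
B^{n+1}(\sigma)=a+\lambda\int_0^\sigma1_{\R\setminus\Foc}\,gb^\alpha\Jac^\alpha\,P^{-1}f(PB^n)\,d\sigma' .
\]
Let $n_0$ be an integer with $n_0\theta\ge1$. We claim that, for $1\le n\le n_0$ and every $r$,
\[
\sup_\sigma\|B^n-B^{n-1}\|_{(r)}\preceq D^{-n}.
\]
Suppose that this is known up to the index $n\ge0$. By~\eqref{Pest}, outside $\Foc$ we have $|PB^l-a|\preceq D^{-1}\rho$ for $l\le n$, hence $|PB^l-a|\le\beta\rho/4$. In view of~\eqref{prof1}, we may apply~\eqref{fest}. Together with~\eqref{Pest} and~\eqref{weak}, this proves the claim for $n+1$.

We take $B=B^{n_0}$. Then~\eqref{Best} holds, and the first two estimates in~\eqref{West} follow from~\eqref{lensinf}. Let $W'$ be defined as $W$, with $B^{n_0-1}$ in place of $B$. By~\eqref{lens} and the homogeneity of $f$,
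\[
\Err(W)=\lambda g\bigl(1_{\R\setminus\Foc}f(W')-f(W)\bigr).
\]
Outside $\Foc$, the norm $\|\Err(W)\|_2$ is $\preceq gb^{1+\alpha}\Jac^\alpha D^{-n_0}$, and $bD^{-n_0}\preceq1$. On $\Foc$ it is $\preceq gb^{1+\alpha}\Jac^\alpha$. We conclude with~\eqref{weak} and~\eqref{focal}.
\end{proof}

\subsection{Interaction of the pumps}
Let $W=\sum_jW_j$, $F=f(W)-\sum_jf(W_j)$ and $\phi=(\phi_1,\dots,\phi_J)$.

\begin{lem}\label{lemint}
There are a set $\mathcal P\subset\{p\in\Z^J:\sum p_j=1\}$ containing $\nu$, and functions $F_p\in C_c^\infty(\R\times\R^N)$ for $p\in\mathcal P$, with the following properties. The radius of $\mathcal P$, the radii of the supports of the $F_p$ and all derivatives of the $F_p$ are moderate, and
\begin{equation}\label{Fnu}
|\lambda|\Lambda\Bigl\|I-\int_\R F_\nu(\tau,\cdot)\,d\tau\Bigr\|_2\le\frac1{10\Gamma}.
\end{equation}
Moreover, if $G_\nu=\Lambda kD\,F_\nu(\tau,x)$ and $G_p=\Lambda kD\,F_p(\tau,x)e^{ip\cdot\phi}$ for $p\ne\nu$, then
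\begin{equation}\label{Gest}
|\lambda|\int_0^{s'}\Bigl\|gF-\sum_{p\in\mathcal P}G_p\Bigr\|_2\le\frac1{5\Gamma}.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{f2}, $|F|\le C\sum_{j\neq l}|W_j|^\alpha|W_l|$. Thus, by~\eqref{West} and~\eqref{focal}, the contribution of $\Foc$ to $\int g\|F\|_2$ is $\preceq D^{-1}$.

Consider next a time outside both $\Foc$ and the window. By~\eqref{lens}, \eqref{Pest} and~\eqref{Best}, we have $|W_j|\preceq b\Jac_j\rho(y^j)$. If $j\ne l$, then $x_1=c_j\tau+w_{j,1}y^j_1=c_l\tau+w_{l,1}y^l_1$, and so
\[
|\tau|\le C(1+|\tau|/D)\max\{|y^j|,|y^l|\}.
\]
Since $|\tau|\ge D^{1/4}$, the maximum is at least $D^{1/4}/C$. Therefore
\[
\rho(y^j)^\alpha\rho(y^l)\preceq D^{-\frac{m\alpha}8}\rho(y^l)^{\frac12}\le\Omega^{-1}\rho(y^l)^{\frac12},
\]
by~\eqref{dm}. It follows that $\|F\|_2\preceq b^\alpha\sum_j\Jac_j^\alpha$. By~\eqref{weak}, these times also contribute $\preceq D^{-1}$ to $\int g\|F\|_2$.

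In the window, $w_{j,l}$ and $g/g_*$ are $1+O(D^{-3/4})$. By~\eqref{lens}, \eqref{Pest} and~\eqref{Best},
\[
\|W_j-be^{i\phi_j}a_j(\cdot-c_j\tau e_1)\|_2\preceq bD^{-\frac34}.
\]
For $\vartheta\in\T^J$, set
\[
\mathbf F(\tau,x,\vartheta)=f\Bigl(\sum_ja_j(x-c_j\tau e_1)e^{i\vartheta_j}\Bigr)-\sum_jf\bigl(a_j(x-c_j\tau e_1)e^{i\vartheta_j}\bigr).
\]
We deduce from~\eqref{f1} and~\eqref{defb} that
\[
\int_{|\sigma|\le\sigma_0}\|gF-\Lambda kD\,\mathbf F(\tau,\cdot,\phi)\|_2\,d\sigma\preceq kD\,\sigma_0D^{-\frac34}=D^{-\frac12}.
\]

The function $\mathbf F$ has a moderate Lipschitz constant, and $|\mathbf F|\preceq\langle(\tau,x)\rangle^{-m\alpha}$ by~\eqref{f2}. By gauge invariance, its Fourier series in $\vartheta$ contains only modes $p$ with $\sum p_j=1$. The coefficient of the mode $\nu$ is $\Phi((a_j(x-c_j\tau e_1))_j)$. We truncate $\mathbf F$ in $(\tau,x)$ at a moderate radius, mollify it in $(\tau,x)$, and take a Fej\'er mean in $\vartheta$. In this way we obtain $\mathcal P$ and $F_p$, with the stated moderate bounds, such that
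\[
|\lambda|\Lambda\int_\R\Bigl\|\sup_\vartheta\Bigl|\mathbf F-\sum_{p\in\mathcal P}F_pe^{ip\cdot\vartheta}\Bigr|\Bigr\|_{L^2_x}d\tau\le\frac1{10\Gamma}.
\]
This gives~\eqref{Fnu}. On the supports of the $F_p$ we have $k|\sigma|\preceq D^{-1}$ and $|x|\preceq1$, so that the $G_p$ are supported in the window.

It remains to remove the factor $e^{i\nu\cdot\phi}$. For every $p$,
\begin{equation}\label{kappap}
p\cdot\phi(\sigma,\cdot)=\phi_\kappa,\qquad\text{where}\quad\kappa_l=lk\sum_j\frac{p_jc_j}{1+lc_jk\sigma}.
\end{equation}
For $p=\nu$, it follows from~\eqref{mom} that $|\kappa_l|\le Ck(k|\sigma|)^{d-1}$. Moreover $k\le\Omega^{1+A}\le D^{d-5}$, by~\eqref{hyp} and~\eqref{dm}. Thus, on the support of $F_\nu$,
\[
|\nu\cdot\phi|\preceq kD^2D^{1-d}\le D^{-2}.
\]
Collecting these estimates, we obtain~\eqref{Gest}.
\end{proof}

\subsection{Proof of Proposition~\ref{propkick}}
For $p\in\mathcal P$, let
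\[
Z_p(\sigma)=-\lambda\int_\sigma^\infty e^{i(\sigma-\sigma')\Delta}G_p(\sigma')\,d\sigma',
\]
so that $(\partial_\sigma-i\Delta)Z_p=\lambda G_p$, $\|Z_p\|_2\preceq1$, and $Z_p=0$ for $\sigma\ge\sigma_0$. We define
\[
Y=W+Z,\qquad Z=1_{\{s\ge s_*\}}Z_\nu+\sum_{p\neq\nu}Z_p .
\]
The only jump of $Y$ is $[Y](s_*)=Z_\nu(-\sigma_0)$. Since $\|e^{i\sigma\Delta}F_\nu-F_\nu\|_2\preceq|\sigma|$, it follows from~\eqref{prof2} and~\eqref{Fnu} that
\begin{equation}\label{jump}
\|[Y](s_*)-\psi\|_2\le\frac3{10\Gamma}.
\end{equation}

We next show that the waves $Z_p$ with $p\neq\nu$ disperse. Let $k_p=k|p\cdot c|$. By~\eqref{dio}, both $k_p/k$ and $k/k_p$ are moderate. By~\eqref{kappap}, at every time $\sigma'$ in the support of $G_p$, the chirp of $G_p$ satisfies
\[
\Bigl|\frac{\kappa_l}{lk\,p\cdot c}-1\Bigr|\preceq D^{-1},\qquad\text{and moreover}\qquad k_p|\sigma'|\le1 .
\]
By~\eqref{lensinf}, $\|Z_p(\sigma)\|_\infty$ is at most a moderate multiple of an average over these times $\sigma'$ of $\Jac_\kappa(\sigma-\sigma')$. As in~\eqref{Jest}, the $N$ factors of $\Jac_\kappa$ are singular at well separated times. We obtain
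\begin{equation}\label{Zest}
\int_{k_p|\sigma|\le4}\|Z_p\|_\infty\,d\sigma\preceq k^{-1},\qquad\|Z_p(\sigma)\|_\infty\preceq(k|\sigma|)^{-\frac N2}\quad\text{if }k_p|\sigma|\ge4 .
\end{equation}
By H\"older's inequality, the first estimate also holds for $\|Z_p\|_\infty^\alpha$. The term $1_{\{s\ge s_*\}}Z_\nu$ is moderate in $L^\infty$ and is supported in the window. Since $g_*/k\preceq\Omega^{-1}$, we deduce from~\eqref{intg}, \eqref{weak} and~\eqref{West} that
\begin{equation}\label{WZ}
\int_0^{s'}g\bigl(\|W\|_\infty^\alpha+\|Z\|_\infty^\alpha\bigr)\preceq D^{-1}.
\end{equation}
Thus $Y$ is admissible and~\eqref{K2} holds. Away from $s_*$,
\[
\Err(Y)=\sum_j\Err(W_j)+\lambda\Bigl(\sum_pG_p-gF\Bigr)+\lambda g\bigl(f(W)-f(W+Z)\bigr).
\]
By~\eqref{f1}, \eqref{WZ} and $\|Z\|_2\preceq1$, the last term is $\preceq D^{-1}$ in $L^1((0,s'),L^2)$. Hence~\eqref{K1} follows from~\eqref{West}, \eqref{Gest} and~\eqref{jump}.

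We have $\|Y\|_2\preceq1+b\preceq\Omega^{(1+\theta)/(1+\alpha)}$. Also $Y(s')=W(s')$, and $e^{i\sigma\Delta}$ is uniformly bounded on $\Sigma$ for $|\sigma|\le1$, so that $\|Y(s')\|_\Sigma\preceq bkD$. This proves~\eqref{K3}.

Finally, if $T|s-s_*|\ge1/\Gamma$, then $k|\sigma|\ge\frac12\Omega T|s-s_*|\ge\Omega/(2\Gamma)$. By~\eqref{Jest}, \eqref{West} and~\eqref{Zest},
\[
\|Y(s)\|_\infty\preceq(1+b)(k|\sigma|)^{-\frac N2}.
\]
Interpolation with the $L^2$ bound gives the first estimate in~\eqref{K4}. The second one follows, because $\frac{1+2\theta}{1+\alpha}<1\le\frac N2$. \qed

\section{Construction and estimates of approximate solutions}\label{sApp}

We now superpose infinitely many generations of pumps. Let $0=s_0<s_1<\cdots$ tend to $1$, and set $I_n=[s_n,s_{n+1})$ and $T_n=(1-s_n)^{-1}$. Given functions $X_n\in C_c^\infty(\R^N)$, $n\ge0$, we let
\[
X=\sum_{n\ge0}1_{I_n}X_n,\qquad e_n=\int_{I_n}\bigl(\|\Err(X_n)\|_2+g\|X_n\|_\infty^\alpha\bigr)\,ds .
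\]
We fix $\theta$ and $A$, and we set $Y_0=0$. For $n\ge1$, we let $Y_n$ be given by Proposition~\ref{propkick} with
\[
s_*=s_n,\qquad s'=s_{n+1},\qquad\psi=\psi_n:=Y_{n-1}(s_n^-)+X_{n-1}-X_n,
\]
and with parameters $\Gamma_n,\Omega_n$ that satisfy~\eqref{hyp} and
\begin{equation}\label{hyp2}
\sup_{0\le s<s_{n+1}}\Bigl\|X(s)+\sum_{j<n}Y_j(s)\Bigr\|_2\le\Gamma_n .
\end{equation}
We set $Y_n=0$ on $[s_{n+1},1)$. Lastly, we let $\delta_0=e_0$ and $\delta_n=e_n+1/\Gamma_n$ for $n\ge1$.

\begin{prop}\label{propglue}
Let $2<q<\infty$. Suppose that $\sum\delta_n\le1$, and that the series $\sum Y_n$ converges in $L^2+L^q$, uniformly on compact subsets of $[0,1)$. Then~\eqref{NLSv} has a solution $v\in C([0,1),L^2+L^q)$ of the form $v=X+\sum Y_n+\varepsilon$, where
\begin{equation}\label{epsest}
\|\varepsilon(s)\|_2\le C\sum_{l\ge j}\delta_l\quad\text{for }s\in I_j,\ j\ge0,
\end{equation}
and $C$ depends only on $\alpha$ and $\mu$.
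\end{prop}

\begin{proof}
On $[0,s_{n+1})$, let $U_n=X+\sum_{j\le n}Y_j$, and extend $U_n$ to $s_{n+1}$ by continuity. This function is admissible. For $1\le j\le n$, its jump at $s_j$ is
\[
X_j-X_{j-1}-Y_{j-1}(s_j^-)+[Y_j](s_j)=[Y_j](s_j)-\psi_j .
\]
It does not depend on $n$, and its norm is at most $1/\Gamma_j$. Adding the $Y_j$ one at a time and using~\eqref{f2} and~\eqref{hyp2}, we obtain
\begin{gather*}
\|\Err(U_n)\|_2\le h_1:=\|\Err(X)\|_2+\sum_{j\ge1}\bigl(\|\Err(Y_j)\|_2+Cg\Gamma_j\|Y_j\|_\infty^\alpha\bigr),\\
g\|U_n\|_\infty^\alpha\le h_2:=g\|X\|_\infty^\alpha+\sum_{j\ge1}g\|Y_j\|_\infty^\alpha .
\end{gather*}
Since $Y_l=0$ on $[s_j,1)$ for $l<j$, it follows from~\eqref{K1} and~\eqref{K2} that
\[
\int_{s_j}^1(h_1+h_2)\le C\sum_{l\ge j}\delta_l .
\]
Let $v_n\in C([0,s_{n+1}],\Sigma)$ be the solution of~\eqref{NLSv} with $v_n(s_{n+1})=U_n(s_{n+1})$. By Lemma~\ref{lemstab}, $\varepsilon_n=v_n-U_n$ satisfies~\eqref{epsest} for $j\le n$.

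We now let $n\to\infty$. Fix $j$, and extend $\varepsilon_n|_{I_j}$ to $\overline{I_j}$ by continuity. By~\eqref{eqeps} and~\eqref{f1}, the function $H_n=(\partial_s-i\Delta)\varepsilon_n$ satisfies on $I_j$
\[
\|H_n\|_2\le C(h_1+h_2)+Cg(s_{j+1})\|\varepsilon_n\|_{2+2\alpha}^{1+\alpha}.
\]
Let $r$ be given by~\eqref{pair}. On a subinterval $I'$ of $I_j$, Strichartz's estimate yields
\[
\|\varepsilon_n\|_{L^r(I',L^{2+2\alpha})}\le C+C_j|I'|^{\frac12}\|\varepsilon_n\|_{L^r(I',L^{2+2\alpha})}^{1+\alpha}.
\]
By a continuity argument on short subintervals, $\varepsilon_n$ is bounded in $L^r(I_j,L^{2+2\alpha})$. Hence the functions $\|H_n\|_2$ are bounded and equi-integrable in $L^1(I_j)$. It follows that the functions $e^{-is\Delta}\varepsilon_n(s)$ are equicontinuous in $L^2$. Moreover, by the local smoothing estimate~\cite{CS}
\[
\|\chi e^{is\Delta}\varphi\|_{L^2((0,1),H^{1/2})}\le C_\chi\|\varphi\|_2,\qquad\chi\in C_c^\infty(\R^N),
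\]
and Duhamel's formula, $\varepsilon_n$ is bounded in $L^2(I_j,H^{1/2}_\Loc)$.

By Ascoli's theorem and diagonal extraction, we may therefore assume that, for every $j$, the sequence $\varepsilon_n(s)$ converges weakly in $L^2$ for all $s\in\overline{I_j}$. The convergence is then strong in $L^2_\Loc([0,1)\times\R^N)$. The limit $\varepsilon$ satisfies~\eqref{epsest}, it is continuous in $L^2$ on each $I_j$ up to the endpoints, and its jumps are opposite to those of $X+\sum Y_n$. Thus $v=X+\sum Y_n+\varepsilon$ is continuous in $L^2+L^q$, and $v_n\to v$ in $L^2_\Loc$. Since $1+\alpha\le2$, we have $f(v_n)\to f(v)$ in $L^1_\Loc$, so that $v$ solves~\eqref{NLSv}.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sProof}

It remains to choose the parameters. In both cases, $u$ is obtained by applying~\eqref{pc} to the solution $v$ of Proposition~\ref{propglue}. We denote by $\epsilon_0>0$ a sufficiently small constant.

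\begin{proof}[Proof of Theorem~\ref{thm1}]
We may assume that $1\ge\eta_0\ge\eta_1\ge\cdots$. Condition~\eqref{qrange} means that $N(\frac12-\frac1q)>\frac1{1+\alpha}$. We take $A=1$, and $\theta\le\alpha^2/8$ so small that
\begin{equation}\label{thetaq}
N\Bigl(\frac12-\frac1q\Bigr)>\frac{1+2\theta}{1+\alpha}.
\end{equation}
Let $\overline s_j=t_j/(1+t_j)$, and let $\widetilde\varphi_j\in L^2$ correspond to $\varphi_j$ through~\eqref{pc} at the time $t_j$. We choose $X_{2j}\in C_c^\infty(\R^N)$ with $\|X_{2j}-\widetilde\varphi_j\|_2\le\eta_j/3$, and we set $X_{2j+1}=0$. We then choose the times $s_n$ so that $\overline s_j$ is an interior point of $I_{2j}$ for $j\ge1$, and so that the intervals $I_{2j}$, $j\ge0$, are short enough to have $e_n\le\epsilon_02^{-n}\eta_n$ for all $n$.

The parameters $\Gamma_n,\Omega_n$ are chosen by induction. The set
\[
E_n=[0,s_{n-1}]\cup\{\overline s_j:\overline s_j<s_{n+1}\}
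\]
lies at a positive distance from $s_n$. We take $\Gamma_n$ so large that the first three conditions in~\eqref{hyp} and condition~\eqref{hyp2} hold, that $1/\Gamma_n\le\epsilon_02^{-n}\eta_n$, and that $T_n|s-s_n|\ge1/\Gamma_n$ on $E_n$. By~\eqref{K4} and~\eqref{thetaq}, we may then take $\Omega_n$ so large that~\eqref{hyp} holds and
\[
\|Y_n(s)\|_q\le\epsilon_02^{-n}\eta_n\quad\text{for }s\in E_n .
\]
Proposition~\ref{propglue} applies, and
\[
v(\overline s_j)=X_{2j}+\sum_{n\ge2j}Y_n(\overline s_j)+\varepsilon(\overline s_j).
\]
Using~\eqref{epsest}, we conclude that $\|v(\overline s_j)-\widetilde\varphi_j\|_{L^2+L^q}\le\eta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Here the times $T_n$ grow very fast, so that the pumps are spread over a very large region at $s=0$. We take $\theta=1/(8N^2)$, and $A\ge1$ such that
\[
AN\Bigl(\frac12-\frac1q\Bigr)\ge2 .
\]
Let $C_0$ be given by Proposition~\ref{propkick} for all $\alpha\in[1/N,2/N]$, and set $M=A(3+A)C_0^2$. We fix $\alpha_q\in[1/N,2/N)$ so close to $2/N$ that
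\begin{equation}\label{alphaq}
(\gamma-1)M=\Bigl(1-\frac{N\alpha}2\Bigr)M\le\frac12\quad\text{for }\alpha_q\le\alpha\le\frac2N .
\end{equation}

We may assume that $\eta\le1$. We choose $X_0\in C_c^\infty(\R^N)$ with $\|X_0-e^{-i|x|^2/4}\varphi\|_2\le\eta/3$, and we set $X_n=0$ for $n\ge1$. We fix $s_1\in(0,\frac12]$ so small that $e_0\le\epsilon_0\eta$. Given a large number $\Gamma_1$, we define
\[
\Omega_n=\Gamma_n^{C_0},\qquad\Gamma_{n+1}=\Omega_n^{3+A},\qquad T_{n+1}=\Omega_{n+1}^A\qquad(n\ge1).
\]
This determines $s_n$ for $n\ge2$.

Let us check~\eqref{hyp} and~\eqref{hyp2} when $\Gamma_1$ is large. We have $T_n\le\Omega_n^A$ and $T_n(s_{n+1}-s_n)=1-T_n/T_{n+1}\ge\frac12$. Next, $\psi_1=X_0$, and for $n\ge2$ it follows from~\eqref{K3} that
\[
\|\psi_n\|_\Sigma\le\Omega_{n-1}^3T_{n-1}\le\Gamma_n .
\]
Condition~\eqref{hyp2} also follows from~\eqref{K3}, since $\|X_0\|_2+\sum_{j<n}\Omega_j\le\Gamma_n$. Finally, $T_{n+1}=\Gamma_n^M$, so that by~\eqref{alphaq}
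\[
\int_0^{s_{n+1}}g\le T_{n+1}^{\gamma-1}\log T_{n+1}\le M\Gamma_n^{\frac12}\log\Gamma_n\le\Gamma_n .
\]
This is the only place where we need $\alpha$ to be close to $2/N$.

Given $\overline s<1$, estimate~\eqref{K4} shows that, for $n$ large and $0\le s\le\overline s$,
\[
\|Y_n(s)\|_q\le C(\overline s)\,\Omega_nT_n^{-N(\frac12-\frac1q)}\le C(\overline s)\,\Omega_n^{-1}.
\]
We may also assume that $\sum1/\Gamma_n\le\epsilon_0\eta$ and $\Gamma_1s_1\ge1$. Then Proposition~\ref{propglue} applies. By~\eqref{K4}, $\|Y_n(0)\|_\infty\le1/\Gamma_n$ for all $n\ge1$. Since $v(0)=X_0+\sum Y_n(0)+\varepsilon(0)$, we obtain $\|u(0)-\varphi\|_{L^2+L^\infty}\le\eta$. If $\eta<\|\varphi\|_{L^2+L^\infty}$, then $u(0)\neq0$.
\end{proof}

We now justify Remark~\ref{rem1}. The first claim in~\eqref{rem1:1} is H\"older's inequality. If $(N-2)q<2N$, then Strichartz's estimate and the bound on $H_n$ in the proof of Proposition~\ref{propglue} show that $\varepsilon(s)\in L^q$ for almost all $s$. Moreover, $Y_n(s)\in L^2\cap L^\infty$ for almost all $s$, and the tail of the series $\sum Y_n(s)$ converges in $L^q$. This proves~\eqref{rem1:1}. The $H^1$ solutions in~\eqref{rem1:2} are the images of the solutions $v_n$ under~\eqref{pc}. Their initial values satisfy the same bounds as $u(0)$, because $\varepsilon_n$ satisfies~\eqref{epsest}.

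\begin{rem}\label{remend}
Each generation of pumps is more massive than the wave that it cancels. Moreover, by~\eqref{K2}, the source hardly amplifies the pumps on their way. This is why the construction requires infinite mass. To reach $q=2$ along these lines, the pumps would have to grow out of waves of summable mass under the action of the nonlinearity, and still disperse after the crossing. We do not know whether this can be arranged.

In dimension $N=1$, there are two further obstacles. The pumps are small away from the crossing only if $\alpha>1$, and at the Fujita exponent $\alpha=2$ the coefficient $H(0)$ in the proof of Lemma~\ref{lemprof} vanishes.
\end{rem}

\end{document}
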